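\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rp}{\mathbb{R}^n_{\geq 0}}
\newcommand{\Zp}{\mathbb{Z}^n_{\geq 0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Chip-firing beyond M-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the real matrices that can replace the M-matrix in the chip-firing model of Guzm\'an and Klivans, and prove a reflection duality for all of them. We also determine the convex cones over which chip-firing is abelian, and show that over each of them critical, superstable and energy minimizing configurations are unique in their classes.
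\end{abstract}

\maketitle

\section{Introduction}

In chip-firing on a graph with a sink, a configuration is a non-negative integer vector, and a site fires by subtracting its column of the reduced Laplacian $L$. The process always stops, and its outcome is independent of the choices made along the way~\cite{BLS, Dhar}. Each class of the critical group $\Z^n/L\Z^n$ contains one critical configuration and one superstable configuration, and the latter is the unique minimizer of an energy~\cite{BS, Dhar, PPW}. By the work of Gabrielov~\cite{Gab} and of Guzm\'an and Klivans~\cite{GK1}, the same is true when $L$ is an integer M-matrix.

Guzm\'an and Klivans~\cite{GK2} then allowed $L$ to be any invertible integer matrix. They choose an M-matrix $M$ and declare the valid configurations to be the integer points of the cone $LM^{-1}\Rp$. Their main result~\cite[Theorems 3.5, 4.3, 5.5]{GK2} says that, whatever $L$ is, each class contains a unique critical configuration and a unique superstable configuration, which is again the unique energy minimizer. They ask whether the two families are dual, and whether $L$ has a natural choice of $M$. For integer M-matrices $M$, Cho, Dochtermann, Inagaki, Oh, Snustad and Zacovic~\cite{Cho} recognized both families by rounding, and Benton, Kwak, Oh, Torres and Xie~\cite{Benton} gave a bijection between them, defined by cases, that extends the classical duality. In all of this work $M$ is an M-matrix.

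Here we find the exact range of the theorem of~\cite{GK2}. Let $M$ be \emph{any invertible real matrix} for which firing terminates. We show that the conclusions hold for every $L$ if and only if each configuration in which all sites are ready has only one stabilization (Theorem~\ref{thm:main}). In particular, the uniqueness of critical configurations implies all the other conclusions. We call such matrices \emph{admissible}. They can be recognized by a test on pairs of sites, which is finite when $M$ is an integer matrix. The class is strictly larger than that of M-matrices. Two sites may compete for the same chips, so that firing one disables the other, and there may be infinitely many stable configurations.

Admissibility is also equivalent to a duality: a single point reflection carries the critical configurations to the configurations that are superstable in the \emph{open} cone. In general it moves $\Z^n$ to a translate. This answers the first question of~\cite{GK2} with no integrality assumption on $M$.

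Although admissible matrices give new dynamics, they give no new superstable sets. Firing terminates if and only if $M$ is an M-matrix times a non-negative unimodular matrix, and so each admissible system has the superstable configurations of an M-matrix system for another basis of $L\Z^n$ (Theorem~\ref{thm:factor}). The sets that occur are exactly the sets of cheapest representatives for generic linear costs (Theorem~\ref{thm:sets}).

The cones considered so far are simplicial. For an arbitrary convex cone we ask when firing is \emph{abelian}, meaning that it terminates and no site can disable another. This happens if and only if $L$ is invertible and the cone is an intersection of the cones of~\cite{GK2}, and then all the uniqueness statements hold (Theorem~\ref{thm:cones}). As a consequence every positive definite $L$ has a canonical cone, which gives one answer to the second question of~\cite{GK2}. We do not classify the cones that are neither simplicial nor abelian, but we show that Theorem~\ref{thm:main} does not extend to them.

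Section~\ref{sec:setup} describes the model. Sections~\ref{sec:critical} and~\ref{sec:superstable} treat critical and superstable configurations for admissible matrices. Section~\ref{sec:basis} concerns changes of basis and Section~\ref{sec:cones} concerns abelian cones. Section~\ref{sec:cases} contains the canonical cone and the examples that mark the limits of our results.

\section{Chip-Firing over a Cone}\label{sec:setup}

Inequalities between vectors or matrices are entrywise, and $x<y$ means strict inequality in every entry. We write $x\wedge y$ and $x\vee y$ for the entrywise minimum and maximum, $x^+=x\vee 0$, and $\one=(1,\dots,1)$. An \emph{M-matrix} is an invertible real matrix whose off-diagonal entries are non-positive and whose inverse is non-negative. All \emph{cones} are closed and convex with non-empty interior.

Let $K\subseteq\R^n$ be a cone and $L$ an $n\times n$ integer matrix, invertible unless we say otherwise. The \emph{valid} configurations are the points of $S^+=K\cap\Z^n$. Site $i$ is \emph{ready} at $f\in S^+$ if $f-Le_i\in S^+$, and firing it replaces $f$ by $f-Le_i$. A sequence of firings of ready sites is \emph{legal}, and its \emph{firing vector} counts the firings of each site. We write $f\to g$ if a legal sequence, possibly empty, leads from $f$ to $g$. If moreover $g$ is \emph{stable}, that is, no site is ready at $g$, then $g$ is a \emph{stabilization} of $f$. Firing \emph{terminates} if there is no infinite legal sequence. A \emph{class} is a coset of $L\Z^n$, and $f\sim g$ means that $f$ and $g$ lie in the same class. The following notions are those of~\cite{GK2}.

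\begin{definition}
A valid configuration $f$ is
\begin{itemize}
\item \emph{saturated} if every site is ready at $f$;
\item \emph{reachable} if $g\to f$ for some saturated $g$;
\item \emph{critical} if it is stable and reachable;
\item \emph{superstable} if $f-Lz$ is invalid for all non-zero $z\in\Zp$;
\item an \emph{energy minimizer} if it minimizes $\|L^{-1}f\|_2^2$ among the valid configurations of its class.
\end{itemize}
\end{definition}

For any invertible real matrix $M$, the \emph{pair} $(L,M)$ is the system with cone $K=N\Rp$, where $N=LM^{-1}$. Every simplicial cone has this form. The substitution $f=Nx$ turns firing into $x\mapsto x-Me_i$ on the set $R^+=N^{-1}S^+$.

To treat all $L$ at once, we use the \emph{real system} of $M$. Its valid configurations are all points of $\Rp$, its firing rule is $x\mapsto x-Me_i$, and its classes are the cosets of $M\Z^n$ in $\R^n$. The definitions above apply with $M$ in place of $L$. Each of them involves one class at a time, and $R^+$ consists of the valid points of $|\det L|$ classes. Thus $Nx\in S^+$ has one of these properties exactly when $x$ has it in the real system.

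Put
\[
a_i=(Me_i)^+,\qquad d=a_1\vee\dots\vee a_n .
\]
In the real system, site $i$ is ready at $x$ if and only if $x\geq a_i$, and $x$ is saturated if and only if $x\geq d$. Also,
\begin{equation}\label{eq:add}
x\to y\ \text{ and }\ p\geq 0\quad\text{imply}\quad x+p\to y+p .
\end{equation}

Far from the boundary of the cone, firing is unobstructed. To make this precise, let $A$ be the firing matrix ($L$ or $M$) and let $D\subseteq\R^n$ be convex. Call $x$ \emph{deep} in $D$ if $x+A[0,1]^n\subseteq D$. The next lemma does not need $A$ to be invertible.

\begin{lemma}\label{lem:path}
Let $z\in\Z^n$, and let $x$ and $x-Az$ be deep in $D$. Then there is a path in $D$ from $x$ to $x-Az$ that consists, in some order, of $|z_i|$ steps $-\operatorname{sgn}(z_i)Ae_i$ for each $i$.
\end{lemma}

\begin{proof}
By convexity $x-tAz$ is deep for $0\leq t\leq1$. Hence $x-Aw\in D$ for each $w$ in the cube $tz-[0,1]^n$. The vector $\lfloor tz\rfloor$ moves from $0$ to $z$ in finitely many jumps, monotonically in each entry. Its values just before, at, and just after a time $t$ all lie in that cube. So each jump can be split into unit steps inside the cube.
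\end{proof}

\begin{proposition}\label{prop:term}
For any pair $(L,M)$ the following are equivalent:
\begin{enumerate}
\item[(a)] firing terminates in the real system of $M$;
\item[(b)] firing terminates for $(L,M)$;
\item[(c)] there is a vector $\omega>0$ with $M^T\omega>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Under (c), each firing lowers the non-negative quantity $\omega\cdot x$ by at least a fixed positive amount. This gives (a), which implies (b). If (c) fails, Gordan's theorem of the alternative provides a non-zero real vector $z\geq0$ with $Mz\leq0$. Choose $x\in R^+$ with $x+M[0,2]^n\subseteq\Rp$. The points $x-M\lfloor kz\rfloor$, for $k=0,1,2,\dots$, are deep in $\Rp$, and Lemma~\ref{lem:path} joins them into an infinite legal sequence.
\end{proof}

When these conditions hold we say that $M$ \emph{terminates}.

\begin{example}\label{ex:running}
Take
\[
L=M=\begin{pmatrix*}[r] 3&-1&1\\ -1&1&-1\\ -1&0&2\end{pmatrix*},
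\]
so that $S^+=\Z^3_{\geq0}$ and there are $\det M=4$ classes. The vector $\omega=(2,3,1)$ shows that $M$ terminates. We have $a_1=(3,0,0)$, $a_2=(0,1,0)$, $a_3=(1,0,2)$ and $d=(3,1,2)$. Sites $1$ and $3$ are both ready at $(3,0,2)$, and firing either disables the other. Every configuration $(0,0,k)$ with $k\geq0$ is stable. Neither phenomenon can occur for an M-matrix.
\end{example}

\section{Criticality}\label{sec:critical}

If no class has two critical configurations, then no saturated configuration has two stabilizations. We take this necessary condition as our hypothesis.

\begin{definition}
An invertible real matrix $M$ is \emph{admissible} if it terminates and every $x\geq d$ has only one stabilization in the real system.
\end{definition}

No sign pattern is assumed. Its role is played by the following lemma, which rests on the fact that there are as many sites as inequalities defining the cone.

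\begin{lemma}\label{lem:corner}
Let $b$ be stable, and suppose that for each $k$ there is a $t>0$ such that $b+te_k$ is not stable. Then $b<d$, and $b\geq a_i\wedge a_j$ for all $i\neq j$. Moreover, every $x$ with $0\leq x<d$ is stable.
\end{lemma}

\begin{proof}
Let $\sigma(k)$ be a site that is ready at $b+te_k$. It is not ready at $b$, so $a_{\sigma(k)}$ exceeds $b$ in entry $k$ and in no other entry. Hence $\sigma$ is injective, and so it is a permutation of the sites. It follows that $a_{\sigma(k)}$ is the only one of $a_1,\dots,a_n$ whose $k$th entry exceeds $b_k$. This gives $b\geq a_i\wedge a_j$ and $d_k=(a_{\sigma(k)})_k>b_k$. If $x<d$, then $x_k<(a_{\sigma(k)})_k$ for every $k$, so no site is ready at $x$.
\end{proof}

For Laplacians of digraphs, a maximality property like~\eqref{eq:max} below is studied in~\cite{NT}.

\begin{theorem}\label{thm:critical}
Let $M$ be admissible. Each class of the real system contains exactly one critical configuration $c$. It satisfies $c<d$ and $c\geq a_i\wedge a_j$ for all $i\neq j$, and
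\begin{equation}\label{eq:max}
M^{-1}y\leq M^{-1}c\qquad\text{for all $y\in\R^n$ with $y\sim c$ and $y<d$.}
\end{equation}
\end{theorem}

\begin{proof}
Let $D=d+\Rp$. If $x$ and $x-Me_i$ both lie in $D$, they have the same stabilization. By Lemma~\ref{lem:path}, all deep points of $D$ in a given class therefore have the same stabilization. Let $B$ be the set of stabilizations of deep points of $D$.

The deep points of $D$ include a translate of $M[0,1]^n$, which meets every class. So $B$ has exactly one point in each class. Also $B$ is bounded, because this translate is bounded and firing lowers $\omega\cdot x$, where $\omega$ is as in Proposition~\ref{prop:term}. Adding $p\geq0$ to a deep point gives a deep point, so~\eqref{eq:add} shows that
\begin{equation}\label{eq:ideal}
\text{for $b\in B$ and $p\geq0$, every stabilization of $b+p$ lies in $B$.}
\end{equation}

Let $b\in B$. Since $B$ is bounded, \eqref{eq:ideal} shows that $b+te_k$ is not stable for large $t$. Thus Lemma~\ref{lem:corner} applies to $b$. In particular every saturated $x$ satisfies $x\geq d>b$, so its stabilization lies in $B$ by~\eqref{eq:ideal}. Hence $B$ is the set of critical configurations, and only~\eqref{eq:max} remains.

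Let $c\in B$ and let $y\sim c$ with $y<d$. Put $h=c\vee y$. Then $c\leq h<d$, so $h$ is stable by Lemma~\ref{lem:corner} and lies in $B$ by~\eqref{eq:ideal}. The configuration $c+(h-y)$ lies in the class of $h$, and by~\eqref{eq:ideal} it stabilizes to a point of $B$. That point must be $h$. Therefore $c+h-y-Mz=h$ for some $z\in\Zp$, and $M^{-1}(c-y)=z\geq0$.
\end{proof}

Admissibility can be checked on pairs of sites, in the manner of Buchberger's criterion. We use Newman's lemma~\cite{Newman}: in a terminating system in which any two moves from a common state can be continued to a common state, every state leads to only one final state. Let $G$ be the smallest set that contains $d$ and is closed under the maps $g\mapsto(g-Me_i)^+$.

\begin{proposition}\label{prop:test}
A terminating matrix $M$ is admissible if and only if, for all $g\in G$ and $i<j$, the two configurations obtained from $g\vee a_i\vee a_j$ by firing $i$ and by firing $j$ lead to a common configuration. It suffices that this hold with $g=0$ in place of all $g\in G$.
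\end{proposition}

\begin{proof}
For $g\geq0$, firing $i$ at those $x\geq g$ where it is ready produces exactly the configurations above $(g\vee a_i)-Me_i=(g-Me_i)^+$. So the set of reachable configurations is $G+\Rp$. If $M$ is admissible, the two configurations in the statement stabilize to the critical configuration of their class. Conversely, if $i$ and $j$ are ready at a reachable $x$, then $x\geq g\vee a_i\vee a_j\geq a_i\vee a_j$ for some $g\in G$. By~\eqref{eq:add}, either form of the condition shows that $x-Me_i$ and $x-Me_j$ lead to a common configuration. Now apply Newman's lemma to the reachable configurations.
\end{proof}

For integer $M$ this is a finite test. Generate $G$ in rounds. By Dickson's lemma some round produces only points that lie above earlier ones. Since the maps are monotone, so do all later rounds, and by~\eqref{eq:add} only the earlier points need testing.

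Sites with $a_i\wedge a_j=0$ can fire in either order, so such a pair passes the test. Hence every M-matrix is admissible; for termination, take $\omega=(M^T)^{-1}\one$.

\begin{example}\label{ex:critical}
In Example~\ref{ex:running} only sites $1$ and $3$ need testing. From $a_1\vee a_3=(3,0,2)$, the sequences $1,2,3$ and $3,2,1$ are both legal and end at $(0,1,1)$. So $M$ is admissible. The four critical configurations of $S^+$ satisfy $(1,0,0)\leq c<(3,1,2)$, and hence they are
\[
(1,0,0),\quad(2,0,0),\quad(1,0,1),\quad(2,0,1).
\]
\end{example}

\section{Superstability and Energy Minimization}\label{sec:superstable}

Call a valid configuration $q$ \emph{least} if $L^{-1}q\leq L^{-1}f$ for every valid $f\sim q$. In the real system we again read $M$ for $L$.

\begin{lemma}\label{lem:least}
If $L^{-1}K\subseteq\Rp$, then a least configuration is the only superstable configuration and the only energy minimizer in its class.
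\end{lemma}

\begin{proof}
Let $q$ be least. Every other valid $f\sim q$ equals $q+Lz$ for a non-zero $z\in\Zp$. So $q$ is superstable and $f$ is not. Since $L^{-1}q\geq0$, we also have $\|L^{-1}q+z\|_2>\|L^{-1}q\|_2$.
\end{proof}

We will obtain least configurations by reflecting~\eqref{eq:max}. The inequality $y<d$ there is strict, which leads to the following variant of superstability.

\begin{definition}
A vector $q\in\R^n$ is \emph{strictly superstable} if $q>0$ and there is no non-zero $z\in\Zp$ with $q-Mz>0$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $M$ be an invertible real matrix that terminates. The following are equivalent.
\begin{enumerate}
\item[(a)] $M$ is admissible.
\item[(b)] For every invertible integer matrix $L$, each class of $(L,M)$ contains exactly one critical configuration.
\item[(c)] For every invertible integer matrix $L$, each class of $(L,M)$ contains exactly one critical configuration, exactly one superstable configuration and exactly one energy minimizer, and the last two coincide.
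\item[(d)] The critical configurations of the real system are exactly the vectors $d-q$ with $q$ strictly superstable.
\end{enumerate}
When they hold, $M^{-1}\geq0$ and the superstable configurations are least.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(d). Let $c$ be critical and put $q=d-c$, so that $q>0$. Taking $y=d-q'$ in~\eqref{eq:max} gives
\begin{equation}\label{eq:min}
M^{-1}q\leq M^{-1}q'\qquad\text{for all $q'\sim q$ with $q'>0$.}
\end{equation}
So $q$ is the only strictly superstable vector in its class. As $c$ runs through all classes, so does $q$.

(d)$\Rightarrow$(a). Under (d), the critical configurations satisfy $0\leq c<d$. For $t\geq0$, let $c_t$ be a stabilization of $d+te_k$. Then $M^{-1}(d+te_k)\geq M^{-1}c_t$, and the right side is bounded. Letting $t\to\infty$ for each $k$ shows that $M^{-1}\geq0$.

Let $c\sim c'$ be critical. Choose $\eps>0$ so small that $\eps M^{-1}\one<\one$ and that $h=d-\eps\one$ satisfies $h\geq c'$. If $z\in\Z^n$ and $\eps\one+Mz>0$, then $z\geq-\eps M^{-1}\one>-\one$, and so $z\geq0$. Thus $\eps\one$ is the only strictly superstable vector in its class, and $h$ is the only critical configuration in its class. The configuration $c+(h-c')$ lies in the class of $h$ and is reachable by~\eqref{eq:add}, so it stabilizes to $h$. This gives $M^{-1}(c-c')\geq0$. By symmetry $c=c'$, which proves (a).

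(a)$\Rightarrow$(c). Critical configurations are covered by Theorem~\ref{thm:critical}. The two previous steps show that $M^{-1}\geq0$ and that each class contains a vector $q>0$ satisfying~\eqref{eq:min}. Fix a class $X$ and a valid $x_0\in X$. For $0<\eps\leq1$, apply this to the class $X+\eps\one$ and translate back. We obtain $q_\eps\in X$ such that
\[
q_\eps>-\eps\one\qquad\text{and}\qquad M^{-1}q_\eps\leq M^{-1}x\quad\text{for all valid $x\in X$.}
\]
Then $-M^{-1}\one\leq M^{-1}q_\eps\leq M^{-1}x_0$, so $q_\eps$ takes only finitely many values. One of them occurs for arbitrarily small $\eps$. This value is non-negative, and so it is a least configuration of $X$. Lemma~\ref{lem:least} now gives (c).

(c)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(a). Suppose that $x\geq d$ has stabilizations $c\neq c'$. Stability is an open condition in $\Rp$, so for all small $p\geq0$ both $c+p$ and $c'+p$ are stabilizations of $x+p$. Choose such a $p$ with $M^{-1}(x+p)$ rational, and let $r$ be a common denominator of its entries. For $L=rI$ we have $x+p\in R^+$, and its class contains two critical configurations.
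\end{proof}

For a fixed $L$, statement (d) says that $f\in\Z^n$ is critical if and only if $Nd-f$ lies in the interior of $K$ and no non-zero multi-firing keeps it there. When $L=M$, the classical formula survives unchanged. The rounding argument in the next proof is that of~\cite{Cho}.

\begin{corollary}\label{cor:integer}
Let $M$ be an invertible integer matrix. Suppose that firing on $\Zp$ terminates and that every integer vector $x\geq d$ has only one stabilization. Then $M$ is admissible, and $c\in\Z^n$ is critical if and only if $d-\one-c$ is superstable.
\end{corollary}

\begin{proof}
A sequence is legal from $x$ if and only if it is legal from $\lfloor x\rfloor$, so $M$ is admissible. An integer vector $q$ is strictly superstable if and only if $q-\one$ is superstable.
\end{proof}

\begin{example}
Subtracting the configurations of Example~\ref{ex:critical} from $d-\one=(2,0,1)$ gives the superstable configurations $(1,0,1)$, $(0,0,1)$, $(1,0,0)$ and $(0,0,0)$.
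\end{example}

\begin{example}\label{ex:GK}
The question of duality in~\cite{GK2} was prompted by the pair
\[
L=\begin{pmatrix*}[r]2&-1&1\\-1&2&-1\\1&-1&2\end{pmatrix*},\qquad
M=\begin{pmatrix*}[r]3&-1&-1\\-1&3&-1\\-1&-1&3\end{pmatrix*}.
\]
Its critical configurations are $(4,-1,4)$, $(5,0,5)$, $(5,-1,5)$ and $(4,0,4)$. Subtracting them from $Nd=(6,0,6)$ gives $(2,1,2)$, $(1,0,1)$, $(1,1,1)$ and $(2,0,2)$. The first three are superstable. The remaining superstable configuration is $0$, which lies on the boundary of $K$. Its place is taken by $(2,0,2)=L\one$, the least interior point of its class.
\end{example}

\section{Change of Basis}\label{sec:basis}

Perkinson, Perlman and Wilmes~\cite{PPW} showed that every full-rank sublattice of $\Z^n$ is spanned by the columns of the reduced Laplacian of a digraph. For bases whose Gram matrix is an M-matrix, see~\cite{DMSY}. We need a statement for real lattices that also controls the inverse.

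\begin{lemma}\label{lem:basis}
Let $\Gamma\subset\R^n$ be a lattice of rank $n$, and let $\Omega\subseteq\R^n_{>0}$ be non-empty, open, and closed under positive scaling. Then there is an M-matrix $M'$ with $M'\Z^n=\Gamma$ such that every row of $(M')^{-1}$ lies in $\Omega$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear, so let $n\geq2$ and fix $\omega\in\Omega$. Let $p_i$ have $i$th entry $(n-1)/\omega_i$, and $j$th entry $-1/\omega_j$ for $j\neq i$. Then $p_1,\dots,p_{n-1}$ is a basis of $\omega^\perp$, and $p_n=-p_1-\dots-p_{n-1}$.

We first find part of a basis of $\Gamma$, say $b_1,\dots,b_{n-1}$, with the direction of each $b_k$ as close as we like to that of $p_k$. Suppose that $b_1,\dots,b_{k-1}$ have been chosen, where $k\leq n-1$. The quotient of $\Gamma$ by their span is free of rank at least $2$. Take $v\in\Gamma$ with direction close to that of $p_k$. Choose a basis of the quotient in which the image of $v$ is a multiple of the first element, and let $v'\in\Gamma$ lift the second element. The image of $rv+v'$ is primitive for every integer $r$, so we may take $b_k=rv+v'$ with $r$ large.

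If the approximations are close enough, three things hold. Each $b_i$ has the sign pattern of $p_i$. There are positive integers $\lambda_i$ such that $-\sum_{i<n}\lambda_ib_i$ has the sign pattern of $p_n$. And the hyperplane spanned by the $b_i$ has a normal vector in $\Omega$.

Complete the $b_i$ to a basis $b_1,\dots,b_{n-1},w$ of $\Gamma$, with dual basis $\eta_1,\dots,\eta_{n-1},\eta$. After changing the sign of $w$ if necessary, $\eta\in\Omega$. For an integer $t$, put
\[
b_n=w-t\sum_{i<n}\lambda_ib_i .
\]
Then $b_1,\dots,b_n$ is a basis of $\Gamma$, and its dual basis consists of the vectors $\eta_i+t\lambda_i\eta$ and $\eta$. For large $t$ these all lie in $\Omega$, and $b_n$ has the sign pattern of $p_n$. Let $M'$ have columns $b_1,\dots,b_n$.
\end{proof}

The first assertion below extends Gabrielov's description of avalanche finite matrices~\cite{Gab} to arbitrary sign patterns.

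\begin{theorem}\label{thm:factor}
An invertible real matrix $M$ terminates if and only if $M=M'U$, where $M'$ is an M-matrix and $U$ is a non-negative integer matrix of determinant $\pm1$. In that case the pairs $(L,M)$ and $(LU^{-1},M')$ have the same cone and the same classes. If $M$ is admissible, they also have the same superstable configurations.
\end{theorem}

\begin{proof}
If $M=M'U$ and $\omega>0$ satisfies $(M')^T\omega>0$, then $M^T\omega>0$, so $M$ terminates. Conversely, if $M$ terminates, apply Lemma~\ref{lem:basis} to $\Gamma=M\Z^n$ and $\Omega=\{\omega>0: M^T\omega>0\}$. The matrix $U=(M')^{-1}M$ is then positive and unimodular.

Put $L'=LU^{-1}$. Then $L'(M')^{-1}=LM^{-1}$ and $L'\Z^n=L\Z^n$. Since $(L')^{-1}=UL^{-1}$ and $U\geq0$, a configuration that is least for $L$ is least for $L'$. The last assertion follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:least}.
\end{proof}

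\begin{theorem}\label{thm:sets}
Let $K$ be a simplicial cone, let $\Lambda\subseteq\Z^n$ be a subgroup of finite index, and let $\Sigma\subseteq K\cap\Z^n$ contain one point of each coset of $\Lambda$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma$ is the set of superstable configurations of a pair $(L,M)$ with cone $K$, with $L\Z^n=\Lambda$, and with $M$ admissible.
\item[(b)] The same holds with $M$ an M-matrix.
\item[(c)] There is a linear function, positive on $K\setminus\{0\}$, of which each point of $\Sigma$ is the only minimizer among the points of its coset in $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Under (a) the points of $\Sigma$ are least and $L^{-1}K\subseteq\Rp$, so $f\mapsto\one\cdot L^{-1}f$ satisfies (c).

Assume (c) and write $K=N\Rp$. Let $\Omega$ be the set of $\omega>0$ for which $f\mapsto\omega\cdot N^{-1}f$ satisfies (c). While $\omega$ stays in a compact subset of $\R^n_{>0}$, only finitely many points of $K\cap\Z^n$ can be as cheap as a point of $\Sigma$. So $\Omega$ is locally defined by finitely many strict inequalities, and it is open. Lemma~\ref{lem:basis} with $\Gamma=N^{-1}\Lambda$ gives an M-matrix $M$, and the columns of $L=NM$ form a basis of $\Lambda$. Each entry of $L^{-1}f=M^{-1}N^{-1}f$ is a function satisfying (c). Hence the points of $\Sigma$ are least, and Lemma~\ref{lem:least} gives (b).
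\end{proof}

When $K=\Rp$ we may take $N=I$, so that $L=M$. In the language of~\cite{Sturmfels}, the standard monomials of a zero-dimensional lattice ideal, for any term order, are thus the superstable configurations of an integer M-matrix.

\section{Abelian Cones}\label{sec:cones}

In this section $K$ is any cone and $L$ is any square integer matrix, possibly singular.

\begin{definition}
The cone $K$ is \emph{abelian} for $L$ if firing terminates and, whenever distinct sites $i$ and $j$ are ready at $f\in S^+$, site $j$ is still ready at $f-Le_i$.
\end{definition}

We need the exchange property of Bj\"orner, Lov\'asz and Shor~\cite{BLS}, whose short proof we recall.

\begin{lemma}\label{lem:exchange}
Let $K$ be abelian for $L$. If two legal sequences from $f$ have firing vectors $z$ and $z'$, then the first extends to a legal sequence with firing vector $z\vee z'$. In particular, all legal sequences from $f$ to a stable configuration have the same firing vector.
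\end{lemma}

\begin{proof}
Use induction on the length of the second sequence, and let $i$ be its first site. Along the first sequence, $i$ stays ready until it fires. If it never fires, append it; in either case the firing vector is now $z\vee e_i$. Since $i$ is ready at every step before its first firing, moving that firing to the front keeps the sequence legal. Now apply the induction hypothesis at $f-Le_i$.
\end{proof}

For polyhedra, the link between closure under $\wedge$ and inequalities with a single positive coefficient goes back to Cottle and Veinott~\cite{CV}. Least elements play a similar role for the abelian networks of Bond and Levine~\cite{BL}. The main point of the next theorem is that the dynamics on integer points, for one matrix $L$, force this structure on the whole cone.

\begin{theorem}\label{thm:cones}
The following are equivalent.
\begin{enumerate}
\item[(a)] $K$ is abelian for $L$.
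\item[(b)] $L$ is invertible, and $C=L^{-1}K$ lies in $\Rp$ and is closed under $\wedge$.
\item[(c)] $L$ is invertible, and $K=\bigcap_{M\in\mathcal F}LM^{-1}\Rp$ for a non-empty family $\mathcal F$ of M-matrices.
\end{enumerate}
When they hold, each class contains exactly one critical configuration, exactly one superstable configuration and exactly one energy minimizer, and the last two coincide.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Suppose that $Lz=0$ with $z\in\Z^n$. Choose $f\in\Z^n$ such that $f$ and $f-Lz^+=f-L(-z)^+$ are deep in $K$. By Lemma~\ref{lem:path}, these points are joined by legal sequences with firing vectors $z^+$ and $(-z)^+$. Continue both in the same way to a stable configuration. Lemma~\ref{lem:exchange} gives $z^+=(-z)^+$, so $z=0$. Thus $L$ is invertible.

Stabilizations are unique by Lemma~\ref{lem:exchange}. So, by Lemma~\ref{lem:path},
\begin{equation}\label{eq:deep}
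\text{all deep points of $K$ in one class have the same stabilization.}
\end{equation}
Let $Lw$ be this stabilization for the class of $0$. Let $u$ and $v$ be rational interior points of $C$, and let $t$ be a large multiple of their denominators. Then $tLu$, $tLv$ and $tL(u+v)$ are deep points in the class of $0$. Hence $tu\geq w$ for all such $t$, so $u\geq0$, and likewise $v\geq0$. By Lemma~\ref{lem:path} there are legal sequences from $tL(u+v)$ with firing vectors $tu$ and $tv$. By Lemma~\ref{lem:exchange}, the configuration
\[
tL\bigl(u+v-(u\vee v)\bigr)=tL(u\wedge v)
\]
is valid, so $u\wedge v\in C$. Rational interior points are dense in the closed set $C$, and (b) follows.

(b)$\Rightarrow$(a). Each firing lowers the non-negative number $\one\cdot L^{-1}f$ by $1$. Moreover $u-e_i-e_j=(u-e_i)\wedge(u-e_j)$ for $i\neq j$.

(c)$\Rightarrow$(b). It suffices to treat one M-matrix $M$. If $Mu\geq0$, then $u\geq0$. Suppose also that $Mv\geq0$, and fix $i$, with $u_i\leq v_i$ say. The off-diagonal entries of $M$ are non-positive, so $(M(u\wedge v))_i\geq(Mu)_i\geq0$.

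(b)$\Rightarrow$(c). Let $\mathcal F$ consist of all M-matrices $M$ with $MC\subseteq\Rp$. It contains $I$. So it is enough, given $v\geq0$ outside $C$, to find $M\in\mathcal F$ with $Mv\ngeq0$. Choose $\eps>0$ such that $v+[0,\eps]^n$ misses $C$, and put
\[
W_i=\{u\in\R^n: u>v,\ u_i<v_i+\eps\}.
\]
If every $W_i$ contained a point of $C$, the minimum of these points would lie in both $C$ and $v+[0,\eps]^n$. So some $W_i$ misses $C$, and there is a non-zero $\rho$ with $\rho\cdot u\geq0$ on $C$ and $\rho\cdot u\leq0$ on $W_i$. For $j\neq i$, the set $W_i$ is unbounded in the direction $e_j$, so $\rho_j\leq0$. An interior point $u$ of $C$ has $u>0$ and $\rho\cdot u>0$, so $\rho_i>0$. Since $v+\eps e_i$ lies in the closure of $W_i$, we get $\rho\cdot v<0$. Replacing the $i$th row of $I$ by $\rho$ gives the required M-matrix.

Finally, assume (a)--(c). If $g=Lu$ is saturated, then $C$ contains each $u-e_i$. By (b) it contains all vertices of the cube $u-[0,1]^n$, and hence the whole cube. So $g\to g-L\one$, and $g-L\one$ is deep. Each class contains saturated configurations, so by~\eqref{eq:deep} it contains exactly one critical configuration.

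Under $L^{-1}$, the valid configurations of a class form a non-empty set of non-negative points in a translate of $\Z^n$, and this set is closed under $\wedge$. A point of it with the smallest sum of entries therefore lies below all the others. Lemma~\ref{lem:least} completes the proof.
\end{proof}

\begin{remark}
The simplicial abelian cones are exactly the cones of~\cite{GK2}. Indeed, let the cone of $(L,M)$ be abelian and let $i\neq j$. By (b), the vector $(a_i\vee a_j)-Me_i-Me_j$ is non-negative, so no row of $M$ has two positive entries. Each column has a positive entry, because $M$ terminates. Since also $M^{-1}\geq0$, permuting the rows makes $M$ an M-matrix.
\end{remark}

\begin{example}
Let $n\geq3$ and $0<\theta<(n-1)^{-1/2}$. The cone
\[
C=\Bigl\{u\in\R^n: u_i\geq\theta\Bigl(\sum_{j\neq i}u_j^2\Bigr)^{1/2}\text{ for all }i\Bigr\}
\]
lies in $\Rp$, is closed under $\wedge$, and has $\one$ in its interior. So $LC$ is abelian for every invertible $L$, although it is not polyhedral.
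\end{example}

\section{Special Cases}\label{sec:cases}

We first attach a canonical cone to $L$. We then show that Theorem~\ref{thm:main} cannot be strengthened in three natural ways: by a criterion in terms of polynomial inequalities, by fixing $L$, or by allowing more facets.

\subsection{A canonical cone}

Let $L$ be invertible, and suppose that $Lu>0$ for some $u>0$. By Gordan's theorem this holds when $L$ is positive definite, and so for every invertible reduced combinatorial Laplacian. Then $P=\Rp\cap L\Rp$ has non-empty interior. By Theorem~\ref{thm:cones}, the largest abelian cone is $L\Rp$. Thus $P$ consists of the non-negative vectors that lie in at least one abelian cone.

\begin{corollary}
There is a smallest abelian cone $K_L$ containing $P$. If $L$ is an M-matrix, then $K_L=\Rp$.
\end{corollary}

\begin{proof}
The intersection of all abelian cones containing $P$ is a cone that satisfies Theorem~\ref{thm:cones}(b). If $L$ is an M-matrix, then $P=\Rp$, which is abelian.
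\end{proof}

\begin{example}
The matrix $L$ of Example~\ref{ex:GK} is a reduced Laplacian of the boundary of the tetrahedron. The cone $L^{-1}P$ contains $(2,1,0)$, $(0,1,2)$, $(1,1,0)$ and $(0,1,1)$, so $L^{-1}K_L$ also contains $(0,1,0)$. The vectors $(2,1,0)$, $(0,1,2)$ and $(0,1,0)$ span the cone
\[
u_1\geq0,\qquad -u_1+2u_2-u_3\geq0,\qquad u_3\geq0 .
\]
This cone contains $L^{-1}P$ and is defined by an M-matrix, so it equals $L^{-1}K_L$.
\end{example}

\subsection{A one-parameter family}

M-matrices are recognized by the signs of their entries and minors. By the next proposition the admissible $3\times3$ matrices do not form a semialgebraic set, so they have no description of that kind.

\begin{proposition}
For real $t>0$, the matrix
\[
M_t=\begin{pmatrix}t+1&-1&t\\-t&1&-t\\0&0&1\end{pmatrix}
\]
terminates, and it is admissible if and only if $t$ is an integer.
\end{proposition}

\begin{proof}
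The vector $\omega=(t+1,t+2,t+1)$ satisfies $M_t^T\omega=\one$. We have $a_1=(t+1,0,0)$, $a_2=(0,1,0)$ and $a_3=(t,0,1)$. Let $t$ be an integer. From $a_1\vee a_3$ we may fire site $1$, then site $2$ exactly $t$ times, and then site $3$. The reversed sequence is legal too. So $M_t$ is admissible by Proposition~\ref{prop:test}.

Conversely, let $M_t$ be admissible. By Theorem~\ref{thm:critical} there is a $z\in\Z^3$ such that $c=(0,t,0)+M_tz$ satisfies $(t,0,0)\leq c<(t+1,1,1)$. The last entry gives $z_3=0$. Then $c_1+c_2=t+z_1$, so $z_1\in\{0,1\}$. If $z_1=1$, then $c_2=z_2=0$ and $c_1=t+1$, which is impossible. Hence $z_1=0$, and this forces $0=c_2=t+z_2$.
\end{proof}

\subsection{A single matrix $L$}

Conditions (b) and (c) of Theorem~\ref{thm:main} concern all $L$. For one fixed $L$ they are not equivalent.

\begin{example}
Let
\[
L=\begin{pmatrix}2&0&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
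M=\begin{pmatrix*}[r]2&-1&-1\\-2&4&1\\0&0&1\end{pmatrix*}.
\]
The class of $f$ is given by the parity of $f_1$. With $h=f_1-f_3$, the configuration $f$ is valid if and only if $f_2\leq h\leq4f_2$ and $f_3\geq0$. Valid configurations are non-negative, so firing terminates. Those with $f_2=0$ are stable, and the condition $f_2\geq1$ is preserved by firing.

Let $f$ be stable with $f_2\geq1$. Sites $1$ and $2$ are not ready, so $4f_2-3\leq h\leq f_2+1$. Hence $f_2=1$ and $h\in\{1,2\}$. Site $3$ is not ready, so $f_3=0$. Thus stabilizations are unique, and the critical configurations are $(1,1,0)$ and $(2,1,0)$, one in each class. But $(1,1,0)$ and $(1,0,1)$ are equivalent, and both are superstable because $(1,0,0)$ is invalid.
\end{example}

\subsection{One more facet}

For non-simplicial cones, uniqueness of critical configurations for every $L$ does not imply uniqueness of superstable configurations.

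\begin{example}
Let
\[
M=\begin{pmatrix*}[r]3&-1&-1&0\\-2&1&0&0\\0&0&1&0\\0&0&0&1\end{pmatrix*},\qquad
Q=\{x\in\R^4_{\geq0}: x_1+2x_2+2x_3\geq2x_4\},
\]
and take $K=LM^{-1}Q$. We work in the coordinates $x=ML^{-1}f$. Here
\[
M^{-1}x=(x_1+x_2+x_3,\ 2x_1+3x_2+2x_3,\ x_3,\ x_4).
\]
So $M$ is a unimodular M-matrix, firing terminates, and the classes are cosets of $\Z^4$.

Put $k=\lfloor x_1\rfloor+\lfloor x_2\rfloor+\lfloor x_3\rfloor$. Only site $1$ changes $k$. It lowers $k$ by one, and it requires $k\geq3$. Site $4$ is ready whenever $x_4\geq1$, so every stabilization has $x_4<1$. If $k\geq2$, then this remains true, and the extra inequality is automatic once $x_4<1$. The stabilization then has integer part $(2,0,0,0)$. If $k\leq1$, then apart from site $4$ at most one firing is possible, and it occurs exactly when it is legal at the final value of $x_4$. Hence stabilizations are unique. Saturated configurations have $k\geq3$, so for every $L$ each class contains exactly one critical configuration.

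Now let $L=4I$. The points $(0,1,0,\frac34)$ and $(0,0,1,\frac34)$ give valid, equivalent configurations. Their images under $M^{-1}$ are $(1,3,0,\frac34)$ and $(1,2,1,\frac34)$, which are incomparable. A multi-firing from either point leads to a point with $x_1+x_2+x_3\leq1$ and $x_4\leq\frac34$, and these two are the only such valid points in the class. So both are superstable.
\end{example}

Theorems~\ref{thm:main} and~\ref{thm:cones} settle the simplicial and the abelian cases. The last example shows that the remaining cones behave differently.

\begin{question}
For which cones $C$, neither simplicial nor closed under $\wedge$, does chip-firing over $LC$ terminate and have unique critical and superstable configurations in each class, for every $L$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BS} M.~Baker and F.~Shokrieh, \emph{Chip-firing games, potential theory on graphs, and spanning trees}, J. Combin. Theory Ser. A \textbf{120} (2013), 164--182.

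\bibitem{Benton} Z.~Benton, J.~Kwak, S.~Oh, M.~Torres and M.~Xie, \emph{On $z$-superstable and critical configurations of chip-firing pairs}, arXiv:2412.02679.

\bibitem{BLS} A.~Bj\"orner, L.~Lov\'asz and P.~W.~Shor, \emph{Chip-firing games on graphs}, European J. Combin. \textbf{12} (1991), 283--291.

\bibitem{BL} B.~Bond and L.~Levine, \emph{Abelian networks I. Foundations and examples}, SIAM J. Discrete Math. \textbf{30} (2016), 856--874.

\bibitem{Cho} M.~Cho, A.~Dochtermann, R.~Inagaki, S.~Oh, D.~Snustad and B.~Zacovic, \emph{Chip-firing and critical groups of signed graphs}, arXiv:2306.09315.

\bibitem{CV} R.~W.~Cottle and A.~F.~Veinott, Jr., \emph{Polyhedral sets having a least element}, Math. Programming \textbf{3} (1972), 238--249.

\bibitem{Dhar} D.~Dhar, \emph{Self-organized critical state of sandpile automaton models}, Phys. Rev. Lett. \textbf{64} (1990), 1613--1616.

\bibitem{DMSY} A.~Dochtermann, E.~Meyers, R.~Samavedam and A.~Yi, \emph{Integral flow and cycle chip-firing on graphs}, arXiv:2006.13397.

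\bibitem{Gab} A.~Gabrielov, \emph{Asymmetric abelian avalanches and sandpiles}, preprint, Mathematical Sciences Institute, Cornell University, 1993.

\bibitem{GK1} J.~Guzm\'an and C.~Klivans, \emph{Chip-firing and energy minimization on M-matrices}, J. Combin. Theory Ser. A \textbf{132} (2015), 14--31.

\bibitem{GK2} J.~Guzm\'an and C.~Klivans, \emph{Chip firing on general invertible matrices}, SIAM J. Discrete Math. \textbf{30} (2016), 1115--1127; arXiv:1508.04262.

\bibitem{Newman} M.~H.~A.~Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. (2) \textbf{43} (1942), 223--243.

\bibitem{NT} H.-T.~Nguyen and T.-T.-H.~Tran, \emph{A maximizing characteristic for critical configurations of chip-firing games on digraphs}, arXiv:1711.10805.

\bibitem{PPW} D.~Perkinson, J.~Perlman and J.~Wilmes, \emph{Primer for the algebraic geometry of sandpiles}, arXiv:1112.6163.

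\bibitem{Sturmfels} B.~Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
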